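\documentclass[12pt,onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools,cite}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\def\Ex{\mathbb{E}}
\def\P{\mathbb{P}}
\def\I{\mathsf{I}}
\def\KL{\mathrm{KL}}
\def\kl{\mathrm{kl}}
\def\Ber{\mathrm{Ber}}
\def\calB{\mathcal{B}}
\def\calC{\mathcal{C}}
\def\calS{\mathcal{S}}
\def\one{\mathbf{1}}
\def\define{\coloneqq}

\begin{document}
\title{The Second-Order Term of the Lai--Robbins Bound Using Shrinkage Likelihood Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The second-order behavior of the regret is studied for stochastic bandits with rewards in $[0,1]$. By the Lai--Robbins bound, a suboptimal arm $a$ is pulled about $\log T/\I_a$ times in $T$ rounds, where $\I_a$ is an information number. For strategies with the usual uniform logarithmic guarantee, the next term is known to have the order $-\log\log T$, but its coefficient has not been determined. We show that the optimal expected number of pulls is $(\log T-\beta\log\log T)/\I_a+O(1)$. For an explicit class of arms, called saturated, $\beta=3$ if the horizon is known and $\beta=2$ if it is not. For almost every other arm the values are $5/2$ and $3/2$. The best previous guarantee known to us is $\beta=1$. The optimal strategies invert an adaptive likelihood ratio test whose estimate is shrunk toward a low-dimensional target, and they also have minimax regret $O(\sqrt{KT})$ with $K$ arms. Additionally, for Bernoulli arms with a regular prior, the minimal Bayes regret is shown to equal $\Gamma(\frac12\log^2T-\frac32\log T\log\log T)+O(\log T)$ for an explicit $\Gamma$, which supplies the second term of Lai's formula.
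\end{abstract}

\begin{IEEEkeywords}
Multi-armed bandits, Lai--Robbins bound, second-order optimality, shrinkage estimation, Bayes regret
\end{IEEEkeywords}

\section{Introduction}

Allocating trials among actions of unknown quality is a basic task in clinical studies, wireless channel selection and online experimentation. In the stochastic bandit problem, a learner pulls one of $K$ arms in each of $T$ rounds and observes a random reward. The aim is to pull the suboptimal arms as rarely as possible. A general reference is \cite{LS}.

Lai and Robbins \cite{LR}, and in greater generality Burnetas and Katehakis \cite{BK}, proved that a consistent strategy pulls a suboptimal arm $a$ at least $(1-o(1))\log T/\I_a$ times on average. Many strategies attain this bound \cite{HT10,KLUCB}, and the models in which it is attainable were recently characterized in \cite{RAMDAS}. In this paper, we ask for the next term of the expansion, which is the first one that can distinguish between these strategies.

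Existing results are of two kinds. On the achievability side, Honda and Takemura \cite{HT15} showed that for bounded rewards the next term can be negative and of order $\log\log T$. Garivier, Hadiji, M\'enard and Stoltz \cite{GHMS} obtained $(\log T-\log\log T)/\I_a+O(1)$ for a known horizon. On the converse side, Garivier, M\'enard and Stoltz \cite{GMS} proved that no strategy with a uniform logarithmic guarantee can gain more than $O(\log\log T)$. The order of the term is therefore known. To our knowledge, its coefficient has remained open, as has the second term in Lai's formula for the Bayes regret \cite{LAI}.

Our approach comes from quickest change detection. Halme, Veeravalli and Koivunen \cite{HVK} observed that an adaptive likelihood ratio test stays valid whichever estimator is inserted into it, while the error of that estimator determines the $\log\log$ term of the delay. Using the James--Stein estimator \cite{JS}, they reduced this term on a low-dimensional target without increasing it elsewhere. The number of pulls of a bad arm is also the delay of a sequential test, namely the test that its mean is below the best mean. We build this test from a shrinkage estimate, and we determine how large its error probability may be.

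The contributions of the paper are as follows.
\begin{enumerate}
\item We give an index strategy whose second-order coefficient is $5/2$ for a known horizon and $3/2$ for an unknown one. On a prescribed shrinkage target, which contains all saturated arms, the coefficients are $3$ and $2$. The worst-case regret is $O(\sqrt{KT})$.
\item We prove lower bounds that match all four values up to $O(1)$ pulls. In particular, not knowing the horizon costs $\log\log T/\I_a$ pulls. The results extend to every polylogarithmic uniform guarantee.
\item We find the minimal Bayes regret for Bernoulli arms up to $O(\log T)$. This result places no restriction on the strategies.
\end{enumerate}

Section~\ref{sec:prelim} states the problem and reviews earlier results and the shrinkage idea. Section~\ref{sec:main} presents the strategy and the main theorems. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:conc} concludes. Complete proofs are in the appendices.
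\smallskip

\noindent\textbf{Notation.} We write $L\define\log T$ and $\ell(u)\define\log(e+u)$. The Kullback--Leibler divergence is $\KL$, and $\kl(u,w)\define\KL(\Ber(u),\Ber(w))$. Lebesgue measure is denoted by $|\cdot|$. The constant $C$ may change from line to line and never depends on $T$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Problem formulation}

An instance consists of $K\ge2$ laws $\nu_1,\dots,\nu_K$ on $[0,1]$ with means $\mu_a$. Let $\mu^*=\max_a\mu_a$ and $\Delta_a=\mu^*-\mu_a$. The $i$th pull of arm $a$ reveals $X_{a,i}\sim\nu_a$, and all these variables are independent. A strategy chooses the arm $A_t$ in round $t$ from the past observations, possibly at random. With $N_a(t)$ the number of pulls of $a$ in the first $t$ rounds, the regret is $R(T)=\sum_a\Delta_a\Ex N_a(T)$. A \emph{fixed-horizon} strategy may depend on $T$, and an \emph{anytime} strategy may not.

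If $\mu_a<\mu^*<1$, the information number
\begin{equation}\label{eq:I}
\I_a\define\inf\{\KL(\nu_a,Q): Q\text{ is a law on }[0,1]\text{ with mean}>\mu^*\}
\end{equation}
is positive and finite.

\noindent\textbf{Uniformity Criterion.} For $p\ge1$, consider the requirement that for some constant $C$,
\begin{equation}\label{eq:class}
\Ex N_a(T)\le\frac{C(\log T)^p}{\Delta_a^2}\quad\text{for all instances, all suboptimal $a$ and all }T\ge2 .
\end{equation}
The fixed-horizon strategies satisfying \eqref{eq:class} form the class $\calC_p^{\rm F}$, and the anytime ones form $\calC_p^{\rm A}$. The main case is $p=1$. It is the classical guarantee of UCB \cite{LS}, and is called uniformly super-fast convergence in \cite{GMS}. Some uniformity is necessary for a second-order bound to exist; see Remark~\ref{rem:unif}.

\noindent\textbf{Second-Order Criterion.} The second-order coefficient of a strategy at arm $a$ of a given instance is
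\begin{equation}
\beta_a\define\liminf_{T\to\infty}\frac{\log T-\I_a\Ex N_a(T)}{\log\log T}.
\end{equation}
Larger values are better.

\subsection{Review of existing results}

The anytime IMED strategy has a negative $\log\log T$ term \cite{HT15}. The fixed-horizon KL-UCB-switch strategy has $\beta_a\ge1$ together with $R(T)=O(\sqrt{KT})$ \cite{GHMS}. The lower bound of \cite{GMS} shows that $\beta_a$ is bounded when $p=1$, with a constant that is not optimized.

In the Bayesian problem, Lai \cite{LAI} proved under regularity conditions that the minimal Bayes regret is asymptotic to a constant times $\log^2T$. His confidence bounds already allow iterated-logarithm corrections. Such corrections also appear in expansions of the optimal boundary for one-armed Gaussian problems \cite{CR,CL}, and these suggest the value $3/2$ in Theorem~\ref{thm:bayes}. We are not aware of an earlier second-order expansion of the $K$-armed Bayes regret.

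For one-sided tests of a simple null at level $e^{-b}$, the cost $\frac12\log b$ of an unknown scalar parameter goes back to Pollak and Siegmund \cite{PS} and Pollak \cite{POLLAK}. Our lower bound combines this effect with the change of measure of \cite{GMS}, and bounds the exceptional set in the manner of Rissanen \cite{RISSANEN}.

\subsection{Shrinkage in adaptive likelihood ratios}\label{subsec:shrink}

An adaptive likelihood ratio \cite{RS} evaluates each observation at an estimate formed from the earlier ones. For a Gaussian mean, it is shown in \cite{HVK} that its drift is the Kullback--Leibler divergence minus half the mean squared error. If that error is at most $\kappa/n$ after $n$ samples, the threshold $b$ is in effect raised by $\frac\kappa2\log b$. Shrinkage toward a subspace makes $\kappa$ depend, for parameters in the subspace, on its dimension instead of the ambient one.

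Our parameter $\nu_a$ is infinite-dimensional, so the choice of target is essential. For $\mu\in[0,1)$ let
\begin{equation}
Z(\mu)\define\frac{\mu-X}{1-\mu}=\frac{1-X}{1-\mu}-1 .
\end{equation}
If $P$ is a nondegenerate law on $[0,1]$ with mean $\mu$, the \emph{line through $P$} consists of the laws
\begin{equation}\label{eq:line}
d\nu_\theta=(1+\theta Z(\mu))\,dP,\qquad\theta\in[0,1].
\end{equation}
We use the following duality \cite{HT10,GHMS}: if $\mu_a<\mu^*<1$, then
\begin{equation}\label{eq:dual}
\I_a=\max_{0\le\theta\le1}G(\theta),\qquad G(\theta)\define\Ex_{\nu_a}\log(1+\theta Z(\mu^*)).
\end{equation}
The function $G$ is strictly concave with $G'(0)>0$, so it has a unique maximizer $\theta_a^*\in(0,1]$. We call arm $a$ \emph{saturated} if $\theta_a^*=1$. By the sign of $G'(1-)$, this happens exactly when
\begin{equation}\label{eq:sat}
\Ex_{\nu_a}\frac{1-\mu^*}{1-X}\le1 .
\end{equation}
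If the arm is not saturated, then $G'(\theta_a^*)=0$, and hence $dP=d\nu_a/(1+\theta_a^*Z(\mu^*))$ is a law with mean $\mu^*$. So every unsaturated arm lies on a line \eqref{eq:line} with $\mu=\mu^*$. Conversely, for $0<\theta<1$ the maximizer for $\nu_\theta$ is $\theta$, and its information number is $\KL(\nu_\theta,P)$.

We therefore shrink twice. Against each null law $P$, the estimate is confined to the line through $P$, which has dimension one. Within the line, it is shrunk toward a countable set, which has dimension zero. The resulting likelihood ratio does not depend on $P$. It is a betting martingale of the kind used in \cite{AJK,WSR,OJ}.

\section{Bandit exploration using shrinkage}\label{sec:main}

The coefficients can be anticipated as follows. Raising the mean of arm $a$ to $\mu^*+1/L$ instead of $\mu^*$ changes the total divergence over $O(L)$ pulls by only $O(1)$. In that alternative, \eqref{eq:class} allows about $L^{p+2}$ wrong pulls. Arm $a$ may thus be abandoned at error level $L^{p+2}/T$. An anytime strategy has to share this allowance among about $L$ dyadic horizons, which leaves $L^{p+1}/T$. Estimating $\theta_a^*$ then costs $\frac12\log L$, except on the shrinkage target.

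\subsection{The S-UCB strategy}

Fix $c\ge2$ and a countable target $\calS\subset(0,1]$ containing $1$. The choice $\calS=\{1\}$ is allowed. Let $\rho_0$ be the equal mixture of the uniform law on $[0,1]$ and a law on $\calS$ that charges every point. For $k\ge1$, let $\rho_k$ be uniform on $[0,2^{-k}]$. With $Z_{a,i}(\mu)=(\mu-X_{a,i})/(1-\mu)$, define
\begin{equation}\label{eq:M}
M^k_{a,n}(\mu)\define\int\prod_{i=1}^n(1+\theta Z_{a,i}(\mu))\,\rho_k(d\theta)=\prod_{i=1}^n(1+\hat\theta_iZ_{a,i}(\mu)).
\end{equation}
Here $\hat\theta_i$ is the mean of $\theta$ under the weights $\prod_{j<i}(1+\theta Z_{a,j}(\mu))\rho_k(d\theta)$. Thus \eqref{eq:M} is an adaptive likelihood ratio with a Bayes shrinkage estimate. The prior $\rho_0$ shrinks toward $\calS$. The other priors shrink toward the null and serve to handle small gaps.

For $s>0$ put
\begin{equation}
x_k(s)\define\max\{3,\log(s4^{-k})\},\qquad h(x)\define x-c\log\Big(1+\frac{x}{2c}\Big).
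\end{equation}
The function $h$ is increasing, $x/2\le h(x)\le x$, and $h(x)=x-c\log x+O(1)$ for $x\ge3$. Arm $a$ rejects the value $\mu$ after
\begin{equation}
\sigma_a(\mu,s)\define\inf\{n\ge1:\log M^k_{a,n}(\mu)\ge h(x_k(s))\text{ for some }k\ge0\}
\end{equation}
samples, with $\sigma_a=\infty$ for $\mu<0$. This time is nonincreasing in $\mu$ and nondecreasing in $s$.

In round $t$, the \emph{shrinkage UCB} (S-UCB) strategy pulls an arm with the largest index
\begin{equation}
U_a(t)\define\inf\{\mu\in[0,1):\sigma_a(\mu,s_t)\le N_a(t-1)\},\qquad\inf\emptyset\define1 .
\end{equation}
The fixed-horizon version uses $s_t=T/K$ and the anytime version uses $s_t=t/K$. The division by $K$ is borrowed from MOSS \cite{AB,DP}.

Fix an optimal arm, denoted by $*$, and let
\begin{equation}
\calB(\varepsilon,s)\define\{\sigma_*(\mu^*-\varepsilon,s)<\infty\}
\end{equation}
be the event that it ever rejects $\mu^*-\varepsilon$. This event shrinks as $\varepsilon$ or $s$ grows. The first lemma bounds its probability, and the second bounds the rejection time through the drift of the likelihood ratio. Both are proved in Appendix~\ref{app:lem}.

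\begin{lemma}[Error probability]\label{lem:err}
For $s>0$ and $0<\varepsilon\le1$, with $C$ depending only on $c$,
\begin{equation}
\P(\calB(\varepsilon,s))\le C\,\frac{\ell(s\varepsilon^2)^{c-2}}{s\varepsilon^2}\,e^{-\varepsilon x_0(s)/4}.
\end{equation}
\end{lemma}

\begin{lemma}[Rejection time]\label{lem:time}
Let $\mu\in[0,1)$, $k\ge0$ and $\rho_k(J)>0$. Let $\bar G$ be the average of $\Ex_{\nu_a}\log(1+\theta Z(\mu))$ over $\theta\sim\rho_k(\cdot\mid J)$. If $\bar G>0$, then
\begin{equation}\label{eq:time}
\Ex\sigma_a(\mu,s)\le\frac{h(x_k(s))-\log\rho_k(J)+\log(1+2^{-k}/(1-\mu))}{\bar G}.
\end{equation}
Moreover, if $D=\mu-\mu_a>0$, then $\Ex\sigma_a(\mu,s)\le C\ell(sD^2)/D^2$ with $C$ absolute.
\end{lemma}

\begin{Theorem}\label{thm:upper}
Let $p=\max\{1,c-2\}$ for the fixed-horizon version of S-UCB and $p=c-1$ for the anytime version.

(a) For every instance, every suboptimal $a$ and every $T$, with $C$ depending only on $c$,
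\begin{equation}
\Ex N_a(T)\le\frac{CK\,\ell(T\Delta_a^2/K)^p}{\Delta_a^2},\qquad R(T)\le C\sqrt{KT}.
\end{equation}

(b) For every instance with $\mu^*<1$ and every suboptimal $a$, as $T\to\infty$,
\begin{equation}\label{eq:upper}
\I_a\Ex N_a(T)\le\begin{cases}\log T-c\log\log T+O(1)&\text{if }\theta_a^*\in\calS,\\
\log T-(c-\frac12)\log\log T+O(1)&\text{otherwise.}\end{cases}
\end{equation}
\end{Theorem}
\begin{proof}
We sketch (b). Up to $O(1)$ expected pulls, arm $a$ is pulled only until it rejects $\mu^*-1/L$. If $\theta_a^*\in\calS$, we take $J=\{\theta_a^*\}$, which has constant prior mass. Otherwise we take an interval of length of order $L^{-1/2}$ ending at $\theta_a^*$. The drift then falls short of $\I_a$ by the squared error $O(1/L)$, and the prior mass costs $\frac12\log L$. The full proof is in Appendix~\ref{app:upper}.
\end{proof}

\subsection{Matching lower bounds}

For a given strategy and exponent $c$, define the excess
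\begin{equation}
e_a(T)\define\I_a\Ex N_a(T)-\log T+c\log\log T .
\end{equation}

\begin{Theorem}\label{thm:lower}
Let $p\ge1$. Consider a strategy in $\calC_p^{\rm F}$ with $c=p+2$, or a strategy in $\calC_p^{\rm A}$ with $c=p+1$.

(a) For every instance with $\mu^*<1$ and every suboptimal $a$, there is $C$ such that $e_a(T)\ge-C$. This holds for all large $T$ in the fixed-horizon case, and for infinitely many $T$ in the anytime case.

(b) Fix the arms other than $a$, with largest mean $\mu^*\in(0,1)$. Let $\nu_a=\nu_\theta$ range over the line through a nondegenerate law $P$ with mean $\mu^*$. For every compact interval $J\subset(0,1)$ there is $C$ such that
\begin{equation}\label{eq:except}
\big|\{\theta\in J:e_a(T)\le\tfrac12\log\log T-z\}\big|\le Ce^{-z}\qquad\text{for all }z\ge0 .
\end{equation}
Again this holds for all large $T$ in the fixed-horizon case, and for infinitely many $T$ in the anytime case. Consequently, for almost every $\theta\in(0,1)$,
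\begin{equation}\label{eq:ae}
\limsup_{T\to\infty}\big(e_a(T)-\tfrac12\log\log T\big)>-\infty .
\end{equation}
\end{Theorem}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

\begin{Corollary}\label{cor}
Let $p$ and $c$ be as in Theorem~\ref{thm:lower}, and consider instances with $\mu^*<1$. Every strategy in the class has $\beta_a\le c$ everywhere, and $\beta_a\le c-\frac12$ almost everywhere on every line. The corresponding version of S-UCB belongs to the class. It has $\beta_a\ge c-\frac12$ everywhere, and $\beta_a=c$ at every saturated arm. For $p=1$ the optimal coefficients are therefore
\begin{center}\upshape
\begin{tabular}{l|cc}
&saturated arm&almost every unsaturated arm\\\hline
known horizon&$3$&$5/2$\\
unknown horizon&$2$&$3/2$
\end{tabular}
\end{center}
\end{Corollary}
\begin{proof}
Theorem~\ref{thm:upper}(a) gives \eqref{eq:class}. The bounds on $\beta_a$ follow from \eqref{eq:upper}, where $1\in\calS$, and from Theorem~\ref{thm:lower}.
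\end{proof}

\begin{Remark}
The words ``almost every'' cannot be removed. Any countable set of values $\theta_a^*$ can be placed in $\calS$. The coefficient then rises to $c$ on that set, while the second case of \eqref{eq:upper} continues to hold everywhere else. This is the superefficiency effect found for detection delays in \cite{HVK}. Here it also acts on the saturated arms, which are not a negligible class.
\end{Remark}

\begin{Remark}\label{rem:unif}
Theorem~\ref{thm:upper}(b) holds for arbitrarily large $c$. Consistency alone therefore implies no finite bound on $\beta_a$. Corollary~\ref{cor} gives the exact tradeoff: each additional power of $\log T$ in \eqref{eq:class} saves $\log\log T/\I_a$ pulls.
\end{Remark}

\subsection{The Bayes regret}

Now let the arms be Bernoulli, and let their mean vector have a prior density $\pi$. Assume that $\pi$ is Lipschitz on $[0,1]^K$ and vanishes outside $[\kappa,1-\kappa]^K$ for some $\kappa>0$. The Bayes regret is the average of $R(T)$ under $\pi$. Write $\mu_{-a}$ for the means of the arms other than $a$ and $w=\max_{j\ne a}\mu_j$, and define
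\begin{equation}
\Gamma\define\sum_{a=1}^K\int w(1-w)\,\pi(\mu)\big|_{\mu_a=w}\,d\mu_{-a}.
\end{equation}

\begin{Theorem}\label{thm:bayes}
As $T\to\infty$, the minimal Bayes regret over all strategies equals
\begin{equation}\label{eq:bayes}
\Gamma\Big(\tfrac12\log^2T-\tfrac32\log T\log\log T\Big)+O(\log T).
\end{equation}
The fixed-horizon S-UCB strategy with $c=2$, which does not use $\pi$, attains \eqref{eq:bayes}.
\end{Theorem}
\begin{proof}
The proof, in Appendix~\ref{app:bayes}, applies the preceding arguments uniformly over gaps down to the order $T^{-1/2}$.
\end{proof}

\section{Examples}\label{sec:ex}

The following examples are exact calculations. No simulations are reported, and the constants have not been optimized.

\subsection{Bernoulli arms}
For $\nu_a=\Ber(\mu_a)$ we have $\theta_a^*=1-\mu_a/\mu^*$ and $\I_a=\kl(\mu_a,\mu^*)$. The line through $\Ber(\mu^*)$ consists of the Bernoulli laws with mean at most $\mu^*$. For $p=1$, the optimal coefficient is thus $5/2$ or $3/2$ at almost every $\mu_a$. With $P=\Ber(\mu^*)$ the proof of Theorem~\ref{thm:lower} uses only Bernoulli alternatives, so the same values hold when \eqref{eq:class} is required only on Bernoulli instances. If $\calS$ contains the rationals in $(0,1]$, S-UCB attains $3$ or $2$ at every instance with rational means and $\mu^*<1$.

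\subsection{Saturated arms}
By \eqref{eq:sat}, every suboptimal arm supported in $[0,\mu^*]$ is saturated. A $\mathrm{Beta}(\alpha,\gamma)$ arm with $\gamma>1$ has $\Ex(1-X)^{-1}=(\alpha+\gamma-1)/(\gamma-1)$. It is saturated exactly when $\mu^*\ge\alpha/(\alpha+\gamma-1)$. For instance, a $\mathrm{Beta}(2,5)$ arm has mean $2/7$ and is saturated as soon as $\mu^*\ge1/3$.

\section{Conclusion}\label{sec:conc}

We determined the second-order term of the Lai--Robbins bound for bounded rewards. The coefficient has two parts. One is the largest error level that the uniform guarantee permits, and it depends on whether the horizon is known. The other is the cost of estimating the arm, which shrinkage reduces to one dimension in general and to none on the target. The same two effects give the second term of the Bayes regret.

Two limitations should be noted. The $O(1)$ terms in Theorems~\ref{thm:upper}(b) and~\ref{thm:lower} depend on the instance. Theorem~\ref{thm:bayes} does not cover priors that reach the boundary of $[0,1]^K$, such as the uniform prior. Extensions to such priors and to structured bandits remain to be studied.

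\appendices

\section{Proofs of Lemmas~\ref{lem:err} and~\ref{lem:time}}\label{app:lem}

\begin{proof}[Proof of Lemma~\ref{lem:err}]
We may assume $\mu\define\mu^*-\varepsilon\ge0$. Let $X\sim\nu_*$, $Y=1-X$ and $m=1-\mu$. Then $Y\in[0,1]$ has mean $m-\varepsilon$, and $Z=Z(\mu)=Y/m-1$. For $0<\theta\le1$,
\begin{equation}
(1+\theta Z)^{1+\varepsilon/\theta}\le(1+\theta Z)e^{\varepsilon Z}=(1-\theta)e^{\varepsilon Z}+\theta\frac Ym e^{\varepsilon Z}.
\end{equation}
Note that $(m-\varepsilon)e^{\varepsilon/m}\le m$. Since $Z\le1/m$, this gives $\Ex[(Y/m)e^{\varepsilon Z}]\le1$. By convexity in $Y$, it also gives
\begin{equation}
\Ex e^{\varepsilon Z}\le e^{-\varepsilon}\big(1-(m-\varepsilon)+(m-\varepsilon)e^{\varepsilon/m}\big)\le e^{-\varepsilon}(1+\varepsilon)\le1 .
\end{equation}
Hence $\Ex(1+\theta Z)^{1+\varepsilon/\theta}\le1$. By Jensen's inequality, $\Ex(1+\theta Z)^r\le1$ for $r=1+2^k\varepsilon$ and all $\theta\in[0,2^{-k}]$. A second use of Jensen's inequality gives
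\[
M^k_{*,n}(\mu)^r\le\int\prod_{i\le n}(1+\theta Z_{*,i}(\mu))^r\rho_k(d\theta),
\]
and the right side is a nonnegative supermartingale starting at $1$.

Write $x_k=x_k(s)$ and $y_k=2^k\varepsilon x_k$. We have $h(x_k)\ge x_k/2$ and $e^{-h(x_k)}\le x_k^ce^{-x_k}\le x_k^c4^k/s$. Ville's maximal inequality and a union bound yield
\begin{equation}\label{eq:sum}
\P(\calB(\varepsilon,s))\le\sum_{k\ge0}e^{-(1+2^k\varepsilon)h(x_k)}\le\frac1{s\varepsilon^2}\sum_{k\ge0}x_k^{c-2}y_k^2e^{-y_k/2}.
\end{equation}
The sequence $y_k$ grows geometrically, since $y_{k+1}/y_k\ge6/(3+\log4)>4/3$. If $x_k>3$, then $x_k=\log(s\varepsilon^2)-2\log y_k+2\log x_k$, and $2\log x_k\le\frac34x_k$. So in all cases $x_k\le8\,\ell(s\varepsilon^2)(1+|\log y_k|)$. The last sum in \eqref{eq:sum} is therefore at most
\[
C\ell(s\varepsilon^2)^{c-2}e^{-y_0/4}\sum_k(1+|\log y_k|)^{c-2}y_k^2e^{-y_k/4}.
\]
By geometric growth, the remaining sum is bounded by a constant depending only on $c$.
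\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
Let $\xi_i=\int\log(1+\theta Z_{a,i}(\mu))\,\rho_k(d\theta\mid J)$ and $S_n=\sum_{i\le n}\xi_i$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\log M^k_{a,n}(\mu)\ge S_n+\log\rho_k(J).
\end{equation}
The $\xi_i$ are i.i.d.\ with mean $\bar G$ and are at most $u\define\log(1+2^{-k}/(1-\mu))$. For $b>0$ let $\tau(b)=\inf\{n:S_n\ge b\}$. Wald's identity at $\tau(b)\wedge n$, followed by $n\to\infty$, gives
\begin{equation}\label{eq:wald}
\Ex\tau(b)\le(b+u)/\bar G .
\end{equation}
Taking $b=h(x_k(s))-\log\rho_k(J)$ proves \eqref{eq:time}.

For the second claim put $d=D/2$ and $\mu'=\mu_a+d$. By monotonicity it suffices to bound $\Ex\sigma_a(\mu',s)$. Let $m=1-\mu'\ge d$. Under $\nu_a$, the variable $Z=Z(\mu')$ has $\Ex Z=d/m$ and $\Ex Z^2\le(m+d+m^2)/m^2\le3/m$. Since $\log(1+y)\ge y-y^2$ for $y\ge-\frac12$,
\[
\Ex\log(1+\theta Z)\ge\theta(d-3\theta)/m\ge\theta d/2\qquad\text{for }0\le\theta\le d/6 .
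\]
Choose $k$ with $d/12<2^{-k}\le d/6$, and let $J=[0,2^{-k}]$. Then $\bar G\ge d^2/48$, $u\le1/6$ and $h(x_k(s))\le3\ell(sD^2)$. The claim follows from \eqref{eq:time}.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

Each $M^k_{a,n}(\mu)$ is continuous in $\mu$ and at most $(1+2^{-k}/(1-\mu))^n$. Hence, for given $n$ and $\mu$ bounded away from $1$, only finitely many $k$ can cause a rejection. It follows that the infimum defining an index is attained whenever the index is below $1$.

Suppose that $A_t=a$ and $\sigma_a(\mu^*-\varepsilon,s_t)\le N_a(t-1)$. Then $U_*(t)\le U_a(t)\le\mu^*-\varepsilon$, so $\calB(\varepsilon,s_t)$ occurs. Thus, for every $\varepsilon>0$,
\begin{equation}\label{eq:key}
A_t=a\text{ and }\calB(\varepsilon,s_t)\text{ fails}\quad\Longrightarrow\quad N_a(t-1)<\sigma_a(\mu^*-\varepsilon,s_t).
\end{equation}

\smallskip\noindent\textbf{Part (a).} Here $C$ depends only on $c$. By \eqref{eq:key} with $\varepsilon=\Delta_a/2$ and the two lemmas,
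\begin{equation}
\Ex N_a(T)\le\frac{C\ell(s_T\Delta_a^2)}{\Delta_a^2}+\sum_{t\le T}\min\Big\{1,\frac{C\ell(s_t\Delta_a^2)^{c-2}}{s_t\Delta_a^2}\Big\}.
\end{equation}
If $s_t=T/K$, the sum is at most $CK\ell(s_T\Delta_a^2)^{c-2}/\Delta_a^2$. If $s_t=t/K$, the rounds $t\le K/\Delta_a^2$ contribute at most $K/\Delta_a^2$. The others form a harmonic sum and contribute at most $CK\ell(s_T\Delta_a^2)^{c-1}/\Delta_a^2$. This proves the first bound.

Let $V_t$ be the supremum of the $\varepsilon\in(0,1]$ for which $\calB(\varepsilon,s_t)$ occurs, with $\sup\emptyset=0$. Integrating Lemma~\ref{lem:err} gives $\Ex V_t\le C/\sqrt{s_t}$. By \eqref{eq:key}, a pull of a suboptimal arm $a$ in round $t$ has either $\Delta_a\le2V_t$ or $N_a(t-1)<\sigma_a(\mu^*-\Delta_a/2,s_T)$. With $\Delta_0=\sqrt{K/T}$, we obtain
\begin{equation}
R(T)\le T\Delta_0+\sum_{a:\Delta_a>\Delta_0}\frac{C\ell(\Delta_a^2/\Delta_0^2)}{\Delta_a}+2\sum_{t\le T}\Ex V_t\le C\sqrt{KT}.
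\end{equation}

\smallskip\noindent\textbf{Part (b).} Now constants may depend on the instance, $c$ and $\rho_0$, and $T$ is large. Write $\theta^*=\theta_a^*$ and $m=1-\mu^*$. Let $\xi_i$, $S_n$ and $\bar G$ be as in the proof of Lemma~\ref{lem:time}, with $k=0$, $\mu=\mu^*$ and the following set $J$.
\begin{itemize}
\item If $\theta^*\in\calS$, let $J=\{\theta^*\}$. Then $\bar G=\I_a$ and $-\log\rho_0(J)\le C$.
\item Otherwise $\theta^*<1$, and we let $J=[\theta^*(1-L^{-1/2}),\theta^*]$. Since $G'(\theta^*)=0$ and $G''$ is bounded on $[0,\theta^*]$, we have $\bar G\ge\I_a-C/L$. Also $-\log\rho_0(J)\le\frac12\log L+C$.
\end{itemize}
Because $1+\theta Z(\mu^*-\varepsilon)\ge\frac m{m+\varepsilon}(1+\theta Z(\mu^*))$, inequality \eqref{eq:jensen} gives
\begin{equation}\label{eq:shift}
\log M^0_{a,n}(\mu^*-\varepsilon)\ge S_n+\log\rho_0(J)-n\varepsilon/m,\qquad0\le\varepsilon\le\mu^* .
\end{equation}

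The $\xi_i$ are bounded above, and $\Ex e^{-\xi_1}\le C$. The latter is clear if $\theta^*<1$, and follows from \eqref{eq:sat} if $\theta^*=1$. Chernoff's bound therefore gives $\P(S_n\le n\I_a/2)\le e^{-\gamma n}$ with $\gamma>0$ independent of $T$. Let $C_1=\max\{1,1/\gamma,6/\I_a\}$ and $n_1=\lceil C_1L\rceil$. Then $\mathcal D=\{S_{n_1}\ge3L\}$ has probability at least $1-1/T$. Put
\begin{equation}
\varepsilon=\min\Big\{\mu^*,\frac m{8C_1}\Big\},\qquad b=h(x_0(s_T))-\log\rho_0(J)+\frac{n_1}{mL},\qquad\tau=\tau(b).
\end{equation}
Then $n_1\varepsilon/m\le L/4$ and $b=L+O(\log L)$. In particular, $\tau\le n_1$ on $\mathcal D$. On this event, \eqref{eq:shift} yields
\begin{align}
\sigma_a(\mu^*-1/L,s_T)&\le\tau,\label{eq:i}\\
\sigma_a(\mu^*-\varepsilon,s_T)&\le n_1,\label{eq:ii}\\
\sigma_a(\mu^*-\varepsilon,\sqrt T)&\le\tau.\label{eq:iii}
\end{align}
Indeed, \eqref{eq:i} follows from the definition of $b$. For \eqref{eq:ii}, the right side of \eqref{eq:shift} at $n=n_1$ exceeds $L\ge h(x_0(s_T))$. For \eqref{eq:iii}, its value at $n=\tau$ is at least $h(x_0(s_T))-L/4\ge L/2\ge h(x_0(\sqrt T))$.

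Let $\calB'=\calB(1/L,\sqrt T)$. On $\mathcal D$, consider a round with $A_t=a$ in which $\calB(\varepsilon,s_t)$ fails. By \eqref{eq:key} and \eqref{eq:ii}, $N_a(t-1)<n_1$. If $\calB'$ also fails, then $N_a(t-1)<\tau$. This follows from \eqref{eq:iii} when $s_t\le\sqrt T$. When $s_t>\sqrt T$ it follows from \eqref{eq:i}, because $\calB(1/L,s_t)\subset\calB'$. Hence
\begin{equation}
N_a(T)\le\tau+n_1\one_{\calB'}+T\one_{\mathcal D^c}+\sum_{t\le T}\one_{\calB(\varepsilon,s_t)} .
\end{equation}
By Lemma~\ref{lem:err}, $\P(\calB')\le CL^c/\sqrt T$ and $\P(\calB(\varepsilon,s_t))\le C\ell(s_t)^{c-2}s_t^{-1-\varepsilon/4}$. The last three terms thus have bounded expectation in both versions of the strategy. Finally, \eqref{eq:wald} gives
\[
\I_a\Ex\tau\le b+O(1)=L-c\log L-\log\rho_0(J)+O(1),
\]
which proves \eqref{eq:upper}.\hfill$\square$

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

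Fix a strategy, a horizon $t$, an arm $a$ and the laws of the other arms. Write $\P_\nu$ and $\Ex_\nu$ when arm $a$ has law $\nu$. The next lemma is also used in Appendix~\ref{app:bayes}.

\begin{lemma}[Information lower bound]\label{lem:info}
Let $n\ge1$ be an integer and $N=\min\{N_a(t),n\}$. Suppose that $\P_Q(N<n)\le e^{-b}$ for a law $Q$ and some $b>0$.

(i) If $\KL(\nu,Q)<\infty$, then $\Ex_\nu[N]\,(\KL(\nu,Q)+b/n)\ge b-\log2$.

(ii) Let $B\ge1$ and $0<\omega\le1$. Let $q$ be a bounded probability density on an interval of length at most $B\omega$, and let $(\nu_\theta)$ be a measurable family of laws indexed by this interval. Suppose that, under each $\nu_\theta$, the variable $\log(d\nu_\theta/dQ)(X)$ has mean and variance at most $B\omega^2$, and a fixed statistic $\psi(X)$ has mean $\theta$ and variance at most $B$. There are $b_0$ and $C$, depending only on $B$, such that for $b\ge b_0$,
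\begin{equation}\label{eq:info}
\int\Ex_{\nu_\theta}[N]\Big(\KL(\nu_\theta,Q)+\frac{2b}n\Big)q(\theta)\,d\theta\ge b+\tfrac12\log b-\log(\omega\|q\|_\infty)-C .
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal G_j$ be generated by $X_{a,1},\dots,X_{a,j}$, all rewards of the other arms, and the randomization of the strategy. Then $N$ is a bounded stopping time for $(\mathcal G_j)$. Let $\Lambda_j=\sum_{i\le j}\log(d\nu/dQ)(X_{a,i})$. Wald's identity gives $\Ex_\nu\Lambda_N=\Ex_\nu[N]\,\KL(\nu,Q)$. For $\mathcal G_N$-measurable $F$ we have $\Ex_\nu e^{F-\Lambda_N}\le\Ex_Qe^F$. Jensen's inequality then gives
\begin{equation}\label{eq:dv}
\Ex_\nu[N]\,\KL(\nu,Q)\ge\Ex_\nu F-\log\Ex_Qe^F .
\end{equation}
For (i), take $F=b\one\{N<n\}$ and use $\P_\nu(N=n)\le\Ex_\nu[N]/n$.

For (ii), let $H=b+\frac12\log b-\log(\omega\|q\|_\infty)$. We may assume $H>0$. Since $\omega\|q\|_\infty\ge1/B$, we have $H\le2b$ for large $b$. Put $n_0=\lfloor b/(4B\omega^2)\rfloor$, which is at least $b/(8B\omega^2)$ for $b\ge4B$. The event $\{N<\min(n_0,n)\}$ belongs to $\mathcal G_{n_0}$ and has $\P_Q$-probability at most $e^{-b}$. Under $\nu_\theta$, the mean and variance of $\Lambda_{n_0}$ are at most $b/4$. A change of measure and Chebyshev's inequality give
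\[
\P_{\nu_\theta}(N<\min(n_0,n))\le e^{b/2}e^{-b}+\P_{\nu_\theta}(\Lambda_{n_0}>b/2)\le5/b .
\]
So the event $\mathcal A=\{n_0\le N<n\}$ has $\P_{\nu_\theta}(\mathcal A)\ge1-5/b-\Ex_{\nu_\theta}[N]/n$.

Let $\hat\theta$ be the average of $\psi(X_{a,i})$ over $i\le n_0$. The variable
\[
F_\theta=\one_{\mathcal A}\big(H-n_0(\hat\theta-\theta)^2\big)
\]
is $\mathcal G_N$-measurable, and $\Ex_{\nu_\theta}F_\theta\ge H-10-B-2b\,\Ex_{\nu_\theta}[N]/n$. Integrating over $\theta$ before taking the expectation gives
\[
\int\Ex_Qe^{F_\theta}q(\theta)\,d\theta\le1+e^H\|q\|_\infty\sqrt{\pi/n_0}\;\P_Q(\mathcal A)\le1+\sqrt{8\pi B}.
\]
Now average \eqref{eq:dv} over $q$ and use the concavity of the logarithm.
\end{proof}

We turn to the theorem. Constants may depend on the strategy and on the objects fixed in the statement, and $T$ is large.

\smallskip\noindent\textbf{The alternative and the horizon.} For a law $P$ with mean at least $\mu^*$, let
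\[
Q=(1-1/L)P+(1/L)\delta_1 ,
\]
where $\delta_1$ is the point mass at $1$. Since $Q\ge(1-1/L)P$, every law $\nu$ satisfies
\begin{equation}\label{eq:klQ}
\KL(\nu,Q)\le\KL(\nu,P)+2/L .
\end{equation}
If arm $a$ has law $Q$, every other arm has gap at least $(1-\mu^*)/L$. By \eqref{eq:class},
\begin{equation}\label{eq:budget}
\Ex_Q[T-N_a(T)]\le CL^{p+2},
\end{equation}
with $C$ independent of $P$. We claim that some $t\in[\sqrt T,T]$ satisfies
\begin{equation}\label{eq:b}
\P_Q(N_a(t)<t/4)\le e^{-b},\qquad b=\log t-c\log\log t-C .
\end{equation}
In the fixed-horizon case, take $t=T$ and apply Markov's inequality to \eqref{eq:budget}. In the anytime case, let $t$ range over the powers of two in $[\sqrt T,T]$, of which there are at least $L/2$. If $N_a(t)<t/4$, then at least $t/4$ of the rounds in $(t/2,t]$ are spent on other arms. These ranges are disjoint, so
\[
\sum_t\frac t4\,\P_Q(N_a(t)<t/4)\le CL^{p+2}.
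\]
One of the terms is at most $CL^{p+1}$. Since $\log t\ge L/2$, this proves \eqref{eq:b}.

We apply Lemma~\ref{lem:info} at this $t$ with $n=\lceil t/4\rceil$. Note that $2b/n\le1/L$, and that $t\to\infty$ as $T\to\infty$.

\smallskip\noindent\textbf{Part (a).} By \eqref{eq:I}, we can choose $P$ with $\KL(\nu_a,P)\le\I_a+1/L$. Part (i) of the lemma and \eqref{eq:klQ} give $\Ex N_a(t)\,(\I_a+4/L)\ge b-\log2$. Hence $\I_a\Ex N_a(t)\ge b-C$, which means $e_a(t)\ge-C$.

\smallskip\noindent\textbf{Part (b).} Take the given $P$, so that $Q$ and $t$ do not depend on $\theta$. We check the assumptions of part (ii) with $\omega=1$. For $\theta\in J$, the factor $1+\theta Z(\mu^*)$ is bounded away from $0$ and $\infty$. The ratio $dP/dQ$ lies in $[1,2]$ on $[0,1)$, and in $[P(\{1\}),2]$ at the point $1$. If $P(\{1\})=0$, that point is not charged by $\nu_\theta$. So $\log(d\nu_\theta/dQ)$ is $\nu_\theta$-almost surely bounded, uniformly in $\theta$ and $T$. The bounded statistic $\psi(X)=(\mu^*-X)(1-\mu^*)/\mathrm{Var}_P(X)$ has mean $\theta$ under $\nu_\theta$.

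Let $E$ be the set in \eqref{eq:except} at horizon $t$. Suppose $|E|>0$, and take $q=\one_E/|E|$. The information number $\I_a=\KL(\nu_\theta,P)$ is bounded below on $J$. Thus on $E$ we have $\Ex_{\nu_\theta}N\le CL$, and by \eqref{eq:klQ},
\[
\Ex_{\nu_\theta}[N]\big(\KL(\nu_\theta,Q)+2b/n\big)\le\log t-(c-\tfrac12)\log\log t-z+C .
\]
The right side of \eqref{eq:info} is at least $\log t-(c-\frac12)\log\log t+\log|E|-C$. Therefore $\log|E|\le C-z$, which is \eqref{eq:except}.

If \eqref{eq:ae} fails at some $\theta\in J$, then for each $z$ this $\theta$ lies in the set \eqref{eq:except} at all large horizons. By Fatou's lemma along the horizons found above, the set of such $\theta$ has measure at most $Ce^{-z}$ for every $z$. It is therefore null. Exhausting $(0,1)$ by compact intervals completes the proof.\hfill$\square$

\section{Proof of Theorem~\ref{thm:bayes}}\label{app:bayes}

Constants depend only on $K$, $\kappa$ and $\pi$, and $x_*$ denotes a sufficiently large constant. Put $f(x)=x-\frac32\log x$ and $\Psi=\frac12L^2-\frac32L\log L$, so that $\int_{x_*}^Lf(x)\,dx=\Psi+O(L)$.

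We treat one arm $a$ and one value $\mu_{-a}\in[\kappa,1-\kappa]^{K-1}$ at a time. Write $w=\max_{j\ne a}\mu_j$ and $v=w(1-w)$, and let $\pi(u)$ be the prior density at $\mu_a=u$. All estimates are uniform in $\mu_{-a}$. A subscript $u$ on $\P$ or $\Ex$ means that $\mu_a=u$.

\smallskip\noindent\textbf{Upper bound.} It suffices to show that S-UCB satisfies
\begin{equation}\label{eq:bu}
\int_0^w\pi(w-\Delta)\,\Delta\,\Ex_{w-\Delta}N_a(T)\,d\Delta\le v\pi(w)\Psi+O(L).
\end{equation}
Let $x=\log(T\Delta^2)$. The range $x\le x_*$ contributes $O(1)$, because $N_a(T)\le T$. Assume now that $x>x_*$ and $\mu_a=w-\Delta\ge\kappa$, and write $\I_a=\kl(\mu_a,w)$. Then $2\Delta^2\le\I_a\le C\Delta^2$. With $s=T/K$, implication \eqref{eq:key} gives
\[
N_a(T)\le\sigma_a(w-\Delta/x,s)+\sigma_a(w-\Delta/2,s)\one_{\calB(\Delta/x,s)}+T\one_{\calB(\Delta/2,s)} .
\]
The events $\calB$ are independent of the rewards of arm $a$. By Lemma~\ref{lem:err} with $c=2$ and Lemma~\ref{lem:time}, the last two terms have total expectation at most $C(x^3e^{-x}+1)/\Delta^2\le C/\I_a$.

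For the first term let $\mu=w-\Delta/x$. The function $\theta\mapsto\Ex\log(1+\theta Z(\mu))$ is maximized at $\theta^*=1-\mu_a/\mu$, where $\Delta/2\le\theta^*\le\min\{\Delta/\kappa,1-\kappa\}$. Its maximum is $\kl(\mu_a,\mu)\ge\I_a-C\Delta^2/x$, and its second derivative is bounded by $C$ on $[0,\theta^*]$. Choose $k\ge0$ with $2^{-k-1}<\theta^*\le2^{-k}$, and let $J=[\theta^*(1-x^{-1/2}),\theta^*]$. Then
\[
\rho_k(J)\ge x^{-1/2}/4,\qquad\bar G\ge\I_a(1-C/x),\qquad x_k(s)=x+O(1).
\]
By \eqref{eq:time}, we conclude that
\begin{equation}
\I_a\Ex N_a(T)\le x-2\log x+\tfrac12\log x+C=f(x)+C .
\end{equation}
Taylor's formula and the Lipschitz property give $\pi(w-\Delta)\Delta/\I_a\le2v\pi(w)/\Delta+C$. Since $dx=2\,d\Delta/\Delta$, integration yields \eqref{eq:bu}.

\smallskip\noindent\textbf{Lower bound.} Consider any strategy, and let $n=\lfloor T/(2K)\rfloor$. If the best arm is pulled fewer than $n$ times, the sum of $(N_j(T)-n)^+$ over the other arms is at least $T-Kn\ge T/2$. Each of these excess pulls costs at least the gap between the two largest means. Counting the first $n$ pulls of each suboptimal arm and the excess pulls separately, we find that the Bayes regret is at least $\sum_a\int W_a\,d\mu_{-a}$, where
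\begin{equation}\label{eq:W}
W_a=\int_0^w\pi(w-\Delta)\,\Delta\,\Ex_{w-\Delta}[N]\,d\Delta+\frac T2\int_0^{1-w}\pi(w+\varepsilon)\,\varepsilon\,\P_{w+\varepsilon}(N<n)\,d\varepsilon
\end{equation}
and $N=\min\{N_a(T),n\}$. It suffices to show that $W_a\ge v\pi(w)\Psi-O(L)$.

Consider the scales $\omega=2^{-i}\le\kappa/4$ with $x\define\log(T\omega^2)\ge x_*$. To each scale assign the ranges $\Delta\in[\omega,2\omega]$ and $\varepsilon\in[\omega/x,4\omega/(3x)]$. The ranges of different scales have disjoint interiors, because consecutive values of $\omega/x$ differ by a factor larger than $4/3$. Let $\delta$ be the minimum of $\P_{w+\varepsilon}(N<n)$ over the range of $\varepsilon$, and let $Q=\Ber(w+\varepsilon)$ attain it. Without the factor $\pi$, the two integrals in \eqref{eq:W} over these ranges are at least
\[
W'=\int_\omega^{2\omega}\Delta\,\Ex_{w-\Delta}[N]\,d\Delta\qquad\text{and}\qquad W''=\frac{\delta e^x}{6x^2},
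\]
respectively. We claim that
\begin{equation}\label{eq:block}
W'+W''\ge v\log4\cdot f(x)-C(1+\omega x).
\end{equation}

Let $b=\min\{x,\log(1/\delta)\}$. If $b<x/2$, then $W''\ge e^{x/2}/(6x^2)\ge x$, and \eqref{eq:block} holds. Otherwise apply Lemma~\ref{lem:info}(ii) with $\theta=\Delta$, $\nu_\theta=\Ber(w-\theta)$, $\psi(X)=w-X$ and $q(\theta)=1/(\theta\log2)$ on $[\omega,2\omega]$. Its assumptions hold with $B$ depending only on $\kappa$. Since $\varepsilon\le C\omega/x$ and $b/n\le Cxe^{-x}\omega^2$, we have
\[
\kl(w-\Delta,w+\varepsilon)+\frac{2b}n\le\frac{\Delta^2}{2v}\Big(1+C\omega+\frac Cx\Big).
\]
As $x/2\le b\le x$, inequality \eqref{eq:info} gives
\[
W'\ge v\log4\cdot\big(b+\tfrac12\log x\big)-C(1+\omega x)=v\log4\cdot\big(f(x)-z\big)-C(1+\omega x),
\]
where $z=x-2\log x-b$. If $z\le0$, this proves \eqref{eq:block}. If $z>0$, then $b=\log(1/\delta)$, so $W''=e^z/6\ge zv\log4-C$. Again \eqref{eq:block} follows.

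On both ranges, the prior density is at least $(\pi(w)-C\omega)^+$. Each scale therefore contributes at least $v\pi(w)\log4\cdot f(x)-C(1+\omega x)$ to $W_a$. The values of $x$ form a grid with spacing $\log4$ from $x_*+O(1)$ to $L-O(1)$. Hence $\log4\sum f(x)=\Psi+O(L)$ and $\sum(1+\omega x)=O(L)$. This gives $W_a\ge v\pi(w)\Psi-O(L)$. Integrating over $\mu_{-a}$ and summing over $a$ proves \eqref{eq:bayes}.\hfill$\square$

\end{document}
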